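\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Galk}{\Gal_{k_0}}
\newcommand{\km}{\mathrm{k}^{\mathrm{M}}}
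\newcommand{\Autc}{\Aut^{\mathrm{c}}}
\newcommand{\Autm}{\Aut^{\mathrm{M}}}
\newcommand{\UAutc}{\underline{\Aut}^{\mathrm{c}}}
\newcommand{\UAutm}{\underline{\Aut}^{\mathrm{M}}}
\newcommand{\cw}{\widehat{\wedge}^2}

\title{Norms, tame symbols and the mod-$\ell$ I/OM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of {\sc Topaz's} mod-$\ell$ abelian-by-central form of the {\sc Ihara/Oda-Matsumoto} conjecture.
A norm computation selects the required Galois element, and an induction based on the Steinberg relation and Bertini's theorem shows that it is the right one.
The argument needs dimension $\geq 2$, in place of the original $\geq 5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The absolute Galois group of $\Q$ acts on the geometric fundamental groups of all $\Q$-varieties, compatibly with morphisms.
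A question of {\sc Ihara}, made into a conjecture by {\sc Oda-Matsumoto} and known as the I/OM, asks whether every compatible system of outer automorphisms of these groups comes from a unique Galois element.
{\sc Pop} \cite{Pop19} proved this, together with a pro-$\ell$ abelian-by-central refinement; his introduction recounts the history.
{\sc Topaz} \cite{Top18} then showed that the finite mod-$\ell$ abelian-by-central quotients are already enough.
The purpose of this paper is to give a direct proof of his theorem.

Fix a prime $\ell$ and an infinite perfect field $k_0$ of characteristic $\neq \ell$, with algebraic closure $k$ and absolute Galois group $\Galk$.
Let $\Var_{k_0}$ be the category of normal geometrically-integral $k_0$-varieties.
For an object $X$, let $\bar\pi_1(X)$ be the \'etale fundamental group of $X \otimes_{k_0} k$, and let $\pi^a(X)$ be its largest abelian quotient killed by $\ell$.
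For a subcategory $\Vc$, the group $\UAutc(\pi^a|_\Vc)$ consists of the automorphisms of the functor $\pi^a|_\Vc$ which respect commutator relations, taken modulo scalars.
Full definitions follow below.

\medskip
\noindent{\bf Main Theorem} ({\sc Topaz}){\bf .}
{\em If $\Vc$ is a $5$-connected subcategory of $\Var_{k_0}$, then the Galois action gives an isomorphism $\Galk \to \UAutc(\pi^a|_\Vc)$.}
\medskip

We prove all four main theorems of \cite{Top18}, with $2$ in place of $5$.
They are Theorems \ref{thm:A}--\ref{thm:D} below, and Theorem \ref{thm:B} contains the Main Theorem.

\subsection{The Mod-$\ell$ Quotients}

For a profinite group $\Gc$, form the closed subgroups
\[ \Gc^{(2)} := [\Gc,\Gc]\cdot\Gc^\ell, \qquad \Gc^{(3)} := [\Gc,\Gc^{(2)}]\cdot\Gc^{q}, \]
where $q = \ell$ for odd $\ell$ and $q = 4$ for $\ell = 2$.
Put $\Gc^a := \Gc/\Gc^{(2)}$ and $\Gc^c := \Gc/\Gc^{(3)}$.
Commutators define a continuous linear map $\cw \Gc^a \to \Gc^{(2)}/\Gc^{(3)}$ on the completed exterior square, whose kernel is denoted by $\Rc(\Gc)$.
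Let $\Autc(\Gc^a)$ be the group of continuous automorphisms of $\Gc^a$ which carry $\Rc(\Gc)$ onto itself.

This applies to $\pi^a(X) = \bar\pi_1(X)^a$.
For an essentially small subcategory $\Vc$ of $\Var_{k_0}$, let $\Autc(\pi^a|_\Vc)$ be the group of families $\phi_X \in \Autc(\pi^a(X))$, $X \in \Vc$, which commute with the maps induced by the morphisms of $\Vc$.
Here and below, an underline denotes the quotient by the scalars $(\Z/\ell)^\times$.

\subsection{Birational Systems}

A {\bf birational system} $\Uc$ is a basis of open neighborhoods of the generic point of a positive-dimensional $X \in \Var_{k_0}$, viewed as a category under inclusion.
Its dimension and its function field are those of $X$.
Let $\abf = (a_1,\ldots,a_r)$, $r \geq 0$, be a tuple in $k_0^\times$.
Repetitions play no role, so we take the $a_i$ to be distinct.
The category $\Uc_\abf$ is obtained from $\Uc$ by adjoining the object $\U_\abf := \mathbb{G}_m \smallsetminus \{a_1,\ldots,a_r\}$ and all dominant morphisms $U \to \U_\abf$ with $U \in \Uc$.

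\begin{maintheorem}\label{thm:A}
If $\dim \Uc \geq 2$, then $\Galk \to \UAutc(\pi^a|_{\Uc_\abf})$ is an isomorphism for every $\abf$.
\end{maintheorem}

\subsection{Connected Categories}

Let $\Uc_1$ and $\Uc_2$ be birational systems contained in $\Vc$.
Then $\Uc_1$ {\bf dominates} $\Uc_2$ in $\Vc$ in either of the following situations:
\begin{itemize}
  \item $\dim \Uc_2 > 1$, and there is a dominant rational map which, for each $V \in \Uc_2$, is represented by a morphism $U \to V$ of $\Vc$ with $U \in \Uc_1$.
  \item $\dim \Uc_2 = 1$, and for each $V \in \Uc_2$ there is a dominant morphism $U \to V$ of $\Vc$, with $U \in \Uc_1$, whose generic fiber is geometrically integral.
\end{itemize}
A birational system $\Uc$ {\bf attaches} $\Uc_1$ to $\Uc_2$ if it dominates both, and $\Vc$ contains $\Uc_\abf$ for some $\abf$.
An essentially small category $\Vc$ with a positive-dimensional object is {\bf $d$-connected} if:
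\begin{enumerate}
  \item Each positive-dimensional object of $\Vc$ is the terminal object of a birational system contained in $\Vc$.
  \item Any two birational systems in $\Vc$ are the ends of a finite chain of such systems, in which consecutive terms are attached by a system of dimension $\geq d$.
\end{enumerate}
Clearly a $5$-connected category is $2$-connected.
Taking products shows that $\Var_{k_0}$ and its full subcategory of smooth quasi-projective varieties are $d$-connected for every $d$.

\begin{remark}
For $\dim \Uc_2 > 1$, the wording of \cite[\S1.7]{Top18} leaves it implicit that the morphisms $U \to V$ represent a single rational map.
This is the sense in which domination is used there: the proof of \cite[Lemma 11.1]{Top18} starts from the resulting inclusion of function fields, and from the compatibility of $\phi$ with that inclusion.
We use the term in the same sense, and assert nothing about families of unrelated morphisms.
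\end{remark}

\begin{maintheorem}\label{thm:B}
If $\Vc$ is $2$-connected, then $\Galk \to \UAutc(\pi^a|_\Vc)$ is an isomorphism.
\end{maintheorem}

\subsection{The Galois and Milnor Variants}

Let $K_0$ be a regular function field over $k_0$, and put $K := K_0 \otimes_{k_0} k$, so that $\Gal(K|K_0) = \Galk$.
Write $\Gc_K$ for the absolute Galois group of $K$.
(Its maximal pro-$\ell$ quotient gives the same $\Gc_K^a$, $\Gc_K^c$ and $\Rc$.)
Each $t \in K_0 \smallsetminus k_0$ defines a morphism $\Spec K_0 \to \U_\abf$, hence a map $\pi_t : \Gc_K^a \to \pi^a(\U_\abf)$.
Let $\Autc_\abf(\Gc_K^a)$ be the group of elements of $\Autc(\Gc_K^a)$ which stabilize every $\ker \pi_t$.

\begin{maintheorem}\label{thm:C}
If $\trdeg(K|k) \geq 2$, then $\Galk \to \UAutc_\abf(\Gc_K^a)$ is an isomorphism for every $\abf$.
\end{maintheorem}

Let $\km_*(K)$ be the Milnor K-ring of $K$ modulo $\ell$.
We write $\km_1(K) = K^\times/K^{\times\ell}$ additively, with $[f]$ for the class of $f$.
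For $t \in K_0 \smallsetminus k_0$, put
\[ A_t := \langle [t],[t-a_1],\ldots,[t-a_r] \rangle \subset \km_1(K). \]
Let $\Autm_\abf(\km_1(K))$ be the group of automorphisms of $\km_1(K)$ which extend to the ring $\km_*(K)$ and stabilize every $A_t$.

\begin{maintheorem}\label{thm:D}
If $\trdeg(K|k) \geq 2$, then $\Galk \to \UAutm_\abf(\km_1(K))$ is an isomorphism for every $\abf$.
\end{maintheorem}

\subsection{Relation to Earlier Work}

The proof in \cite{Top18} recovers the lattice of relatively algebraically closed subextensions of $K|k$, using the local theory of quasi-divisorial valuations and the theorem of {\sc Voevodsky-Rost}.
It then obtains a field automorphism from the work of {\sc Evans-Hrushovski} \cite{EH95} and {\sc Gismatullin} \cite{Gis08}, which rests on the group configuration theorem.

A recent preprint of {\sc OpenAI} \cite{OAI26} reconstructs the perfect closure of $K$ from $\km_1(K)$, $\km_2(K)$ and the product alone, whenever $\trdeg(K|k) \geq 2$.
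That much stronger statement gives another route to Theorem \ref{thm:D}, so we claim no priority for the bound $2$.
Its proof combines the local theory with a density theorem of {\sc Pop} for inertia, and goes on to recover the one-variable subfields and then the field operations.
For complements of hyperplane arrangements, {\sc Pop-Topaz} \cite{PT} prove a related theorem in dimension $\geq 2$, which also allows $\Z/\ell$-coefficients.
They recover inertia groups and apply the fundamental theorem of projective geometry.

Each of these proofs \emph{constructs} a field automorphism.
Our observation is that, for the I/OM, it suffices to \emph{choose} one.
On a finite extension of $k_0$ there are only finitely many candidates, and a norm tells us which to take.
As a result, no valuation, subfield or field operation has to be recovered, and none of the theorems just mentioned is needed.
Nor is the Merkurjev-Suslin theorem.
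Besides basic Kummer theory and valuation theory, we use only the Steinberg relation, the tame symbol and Bertini's irreducibility theorem.

Several of the surrounding steps are adapted from earlier work, and are proved here in full.
The passage from categories of varieties to function fields follows \cite{Pop19} and \cite[\S11]{Top18}.
Eliminating $\abf$ by rescaling $t$, and detecting a class by tame symbols along general divisors, are ideas found in \cite[\S10.2 and \S6.2]{Top18}.
Lowering the degree of a polynomial by a Steinberg relation is familiar from the computation of the K-theory of a rational function field by {\sc Milnor} and {\sc Tate} \cite[\S2]{Mil70}.
An induction on the length of an element of $K_0 \otimes_{k_0} k$ also occurs in \cite[\S10.5]{Top18}.

\subsection{A Guide Through the Paper}

After the summary in \S\ref{sec:summary}, we collect standard material in \S\S\ref{sec:milnor}--\ref{sec:bertini}.
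The new argument consists of Lemmas \ref{lem:norm} and \ref{lem:induction} in \S\ref{sec:main}, where Theorems \ref{thm:C} and \ref{thm:D} are proved.
Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:final}.

\section{Notation and a Summary}\label{sec:summary}

We keep $K_0$ and $K$ as above, always with $\trdeg(K|k) \geq 1$.
By a {\bf valuation} we mean a discrete valuation $v : K^\times \twoheadrightarrow \Z$ which is trivial on $k$.
Its residue field is $Kv$, and the residue of a $v$-unit $u$ is $\bar u$.
The induced map $\km_1(K) \to \Z/\ell$ is again called $v$.
Note that $[c] = 0$ for all $c \in k^\times$.
An automorphism $\sigma$ of $\km_1(K)$ is said to {\bf fix} a subfield $F \subset K$ if $\sigma[f] = [f]$ for all $f \in F^\times$.

Put $\Gamma := (\Z/\ell)^\times \times \Galk$, with the first factor acting by scalars.
In each of the four theorems, we show that $\Gamma$ maps bijectively to the automorphism group \emph{without} the underline.
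Dividing by scalars then gives the stated result.

The main task is to show that a suitable automorphism $\sigma$ of $\km_1(K)$ comes from $\Gamma$.
There are three steps.
\begin{enumerate}
  \item Linear algebra shows that a scalar multiple of $\sigma$ fixes $K_0$. Replace $\sigma$ by that multiple.
  \item Let $\alpha \in k^\times$, and suppose that $t \in \alpha + K_0$ is a uniformizer of $v$.
  The norm of $t$ is again a uniformizer, and $\sigma$ fixes its class.
  Hence $v(\sigma[\tau t]) \neq 0$ for some conjugate $\tau t$.
  One and the same $\tau$ works for a Zariski dense set of hyperplane sections $t = 0$.
  \item Division with remainder by these $t$ lowers the degree in $\alpha$ of an element of $K_0[\alpha]$.
  By induction and the Steinberg relation, $\sigma\tau$ fixes $K_0(\alpha)$.
\end{enumerate}
Compactness of $\Galk$ then gives a single $\tau$ for all $\alpha$.

\section{Milnor K-Theory}\label{sec:milnor}

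\subsection{Linear Relations}

\begin{lemma}\label{lem:kernel}
Let $F \subset L$ be finitely generated extensions of $k$.
\begin{enumerate}
  \item The kernel of $\km_1(F) \to \km_1(L)$ is finite. It is zero if $F$ is algebraically closed in $L$.
  \item For each $t \in L \smallsetminus k$ there is a finite set $S_t \subset k$ such that, in every linear relation $\sum_{a \in k} m_a [t-a] = 0$ in $\km_1(L)$, one has $m_a = 0$ in $\Z/\ell$ for all $a \notin S_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebraic closure $F'$ of $F$ in $L$ is finite over $F$.
A finite subgroup $A$ of the kernel defines a Kummer extension of $F$ of degree $|A|$ inside $F'$.
Thus $|A| \leq [F':F]$, which gives (1).
For (2), the classes of the $t-a$ form a basis of $\km_1(k(t))$.
Let $S_t$ consist of those $a$ which occur in one of the finitely many elements of the kernel of $\km_1(k(t)) \to \km_1(L)$.
\end{proof}

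\begin{lemma}\label{lem:faithful}
The group $\Gamma$ acts faithfully on $\km_1(K)$.
\end{lemma}
\begin{proof}
Suppose that $(\epsilon,\tau)$ acts trivially, and choose $t \in K_0 \smallsetminus k_0$.
For $a \notin S_t$, the relation $\epsilon[t-\tau a] = [t-a]$ forces $\tau a = a$ and $\epsilon = 1$.
The fixed field of $\tau$ has finite complement in the infinite field $k$, so it equals $k$.
\end{proof}

\subsection{Tame Symbols}

Only one consequence of the ring structure will be needed.
Call an automorphism $\sigma$ of $\km_1(K)$ {\bf admissible} if, for every valuation $v$, every $v$-unit $u$ and every $y \in K \smallsetminus \{0,1\}$,
\begin{equation}\label{eq:adm}
  \sigma[y] = [u] \ \text{ and } \ v(\sigma[1-y]) \neq 0 \quad \Longrightarrow \quad \bar u \in (Kv)^{\times\ell}.
\end{equation}
If $\sigma$ is admissible, then so is $\epsilon\sigma\tau$ for $(\epsilon,\tau) \in \Gamma$.
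To see this, apply \eqref{eq:adm} to $\tau y$ and $u^m$, where the integer $m$ represents $\epsilon^{-1}$.

\begin{lemma}\label{lem:milnor-adm}
An automorphism $\sigma$ of $\km_1(K)$ which extends to $\km_*(K)$ is admissible.
\end{lemma}
\begin{proof}
In the situation of \eqref{eq:adm}, write $\sigma[1-y] = [h]$.
Then $\{h,u\} = \sigma\{1-y,y\} = 0$ in $\km_2(K)$.
The tame symbol is a homomorphism $\km_2(K) \to \km_1(Kv)$ which sends $\{h,u\}$ to $v(h)\cdot[\bar u]$; see \cite[Lemma 2.1]{Mil70}.
Since $\ell \nmid v(h)$, we get $[\bar u] = 0$.
\end{proof}

\section{Galois Cohomology}\label{sec:cohom}

\subsection{Kummer Theory}\label{subsec:kummer}

Fix an isomorphism $\mu_\ell \cong \Z/\ell$.
The Kummer characters $\chi_f$, $f \in K^\times$, identify $\km_1(K)$ with the continuous dual of $\Gc_K^a$.
A continuous automorphism $\phi$ of $\Gc_K^a$ thus determines, and is determined by, the automorphism $\phi^\vee : \chi \mapsto \chi \circ \phi^{-1}$ of $\km_1(K)$.
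If $\phi$ is given by $(\epsilon,\tau) \in \Gamma$, then $\phi^\vee$ is given by $(\epsilon^{-1}\omega(\tau)^{-1},\tau)$, where $\omega$ is the mod-$\ell$ cyclotomic character.
Hence $\phi$ comes from $\Gamma$ if and only if $\phi^\vee$ does, and $\Gamma$ acts faithfully on $\Gc_K^a$ by Lemma \ref{lem:faithful}.

Let $T$ be the coordinate on $\U_\abf$.
The coordinate ring of $\U_\abf \otimes k$ is a principal ideal domain, whose units modulo $k^\times$ are freely generated by $T,T-a_1,\ldots,T-a_r$.
The Kummer characters of these functions therefore form a basis of the dual of $\pi^a(\U_\abf)$.
The dual of $\pi_t$ sends this basis to $[t],[t-a_1],\ldots,[t-a_r]$.
So $A_t$ is the annihilator of $\ker\pi_t$, and $\phi$ stabilizes $\ker \pi_t$ if and only if $\phi^\vee$ stabilizes $A_t$.

\subsection{Commutators}

\begin{lemma}\label{lem:galois-adm}
If $\phi \in \Autc(\Gc_K^a)$, then $\phi^\vee$ is admissible.
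\end{lemma}
\begin{proof}
For $f,g \in K^\times$, let $B_{f,g}$ be the continuous linear form on $\cw\Gc_K^a$ given by
\[ B_{f,g}(s \wedge s') = \chi_f(s)\chi_g(s') - \chi_f(s')\chi_g(s). \]
Let $y \in K \smallsetminus \{0,1\}$.
The Steinberg relation says that $\chi_{1-y} \cup \chi_y = 0$ in $\mathrm{H}^2(\Gc_K,\Z/\ell)$; see \cite[Proposition 4.6.1]{GS06}.
Equivalently, there is a continuous function $c : \Gc_K \to \Z/\ell$ such that
\[ s \longmapsto \begin{pmatrix} 1 & \chi_{1-y}(s) & c(s) \\ 0 & 1 & \chi_y(s) \\ 0 & 0 & 1 \end{pmatrix} \]
is a homomorphism.
The group $H$ of unitriangular $3 \times 3$ matrices over $\Z/\ell$ has $H^{(3)} = 1$.
So $c$ induces a linear form on $\Gc_K^{(2)}/\Gc_K^{(3)}$, and its value on the commutator of $s$ and $s'$ is $B_{1-y,y}(s \wedge s')$.
Hence $B_{1-y,y}$ vanishes on $\Rc(\Gc_K)$.
If $\phi^\vee[y] = [u]$ and $\phi^\vee[1-y] = [h]$, then $B_{h,u} = B_{1-y,y} \circ \cw\phi^{-1}$ vanishes on $\Rc(\Gc_K)$ as well.

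Suppose, contrary to \eqref{eq:adm}, that $u$ is a $v$-unit with $\bar u \notin (Kv)^{\times\ell}$ and that $\ell \nmid v(h)$.
Then $v$ is ramified in $K(\sqrt[\ell]{h})$ and inert in $K(\sqrt[\ell]{u})$.
Let $I \subset D \subset \Gc_K$ be the inertia and decomposition groups of a prolongation of $v$.
We can choose $s \in I$ and $s' \in D$ with
\[ \chi_h(s) \neq 0, \qquad \chi_u(s) = 0, \qquad \chi_u(s') \neq 0. \]
The roots of a uniformizer, of orders invertible in $k$, generate an abelian extension of $K$.
The commutator of $s$ and $s'$ lies in $I$ and fixes these roots, so it lies in the wild inertia group.
That group has order prime to $\ell$, so its image in $\Gc_K^c$ is trivial.
Thus $s \wedge s' \in \Rc(\Gc_K)$, whereas $B_{h,u}(s \wedge s') \neq 0$, a contradiction.
\end{proof}

\section{Hyperplane Sections}\label{sec:bertini}

In this section and the next, we assume that $d := \trdeg(K|k) \geq 2$.
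This assumption enters only through the following classical theorem, which holds in every characteristic.
As usual, ``general'' means ``in some non-empty Zariski open set of parameters.''

\begin{fact}[Bertini; {\cite[Th\'eor\`eme 6.3(4)]{Jou83}}]\label{fact:bertini}
Let $Y \to \Abb^d_k$ be a dominant morphism from an irreducible $k$-variety, with $d \geq 2$.
Then the preimage of a general affine hyperplane is non-empty and irreducible.
\end{fact}

Choose a separating transcendence base $x_1,\ldots,x_d$ of $K_0|k_0$.
Fix an integral $k$-variety $X$ with function field $K$ on which the $x_i$ define an \'etale morphism to $\Abb^d_k$.
For $\lambda \in k^{d+1}$, put
\[ t_\lambda := \lambda_0 + \lambda_1 x_1 + \cdots + \lambda_d x_d, \]
and let $D_\lambda \subset X$ be the zero scheme of $t_\lambda$.
For $\lambda$ in a non-empty open set $\Omega \subset k^{d+1}$, the scheme $D_\lambda$ is irreducible by Fact \ref{fact:bertini}, and it is reduced because it is \'etale over a hyperplane.
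It is therefore a prime divisor on the smooth variety $X$, and its valuation $v_\lambda$ satisfies
\[ v_\lambda(t_\lambda) = 1 \qquad (\lambda \in \Omega). \]

\begin{lemma}\label{lem:bertini}
Let $u \in K^\times$.
Then $u$ is a $v_\lambda$-unit for general $\lambda \in \Omega$.
If $[u] \neq 0$, then moreover $\bar u \notin (Kv_\lambda)^{\times\ell}$ for general $\lambda \in \Omega$.
\end{lemma}
\begin{proof}
Let $X' = \Spec R$ be a non-empty open subset of $X$ with $u \in R^\times$.
A general $D_\lambda$ meets $X'$ by Fact \ref{fact:bertini}, which gives the first assertion.

If $[u] \neq 0$, then $z^\ell - u$ is irreducible over $K$.
So the finite \'etale cover $Y := \Spec R[z]/(z^\ell-u)$ of $X'$ is irreducible.
By Fact \ref{fact:bertini} for $Y$, the preimage in $Y$ of a general $D_\lambda$ is irreducible.
Being \'etale over $D_\lambda$, it has just one point above the generic point of $D_\lambda$.
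If $\bar u$ were an $\ell$-th power, there would be $\ell$ such points.
\end{proof}

\section{The Main Proof}\label{sec:main}

\subsection{Fixing $K_0$}

\begin{lemma}\label{lem:scalar}
Let $\sigma$ be an automorphism of $\km_1(K)$ which stabilizes $A_t$ for all $t \in K_0 \smallsetminus k_0$.
Then $\epsilon\sigma$ fixes $K_0$ for some $\epsilon \in (\Z/\ell)^\times$.
\end{lemma}
\begin{proof}
Let $t \in K_0 \smallsetminus k_0$.
Since $k_0$ is infinite, there is a $c \in k_0^\times$ such that no $ca_i$ lies in $S_t \cup \{a_1,\ldots,a_r\}$.
As $[t] = [t/c]$, the class $\sigma[t]$ lies in both $A_{t/c}$ and $A_t$.
So we can write
\[ \sigma[t] = m[t] + \sum_i m_i[t-ca_i] = n[t] + \sum_i n_i[t-a_i]. \]
By Lemma \ref{lem:kernel}(2), all the $m_i$ vanish.
Thus every non-zero vector in the subspace $\{[t] : t \in K_0^\times\}$ is an eigenvector of $\sigma$.
It follows that $\sigma$ acts on this subspace by a single non-zero scalar.
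\end{proof}

\subsection{Choosing the Galois Element}

For an automorphism $\sigma$ of $\km_1(K)$ and $\alpha \in k^\times$, put
\[ \Lambda(\sigma,\alpha) := \{ \lambda \in \Omega \ : \ t_\lambda - \alpha \in K_0, \ \ v_\lambda(\sigma[t_\lambda]) \neq 0 \}. \]

\begin{lemma}\label{lem:norm}
Suppose that $\sigma$ fixes $K_0$, and let $\alpha \in k^\times$.
Then there is a $\tau \in \Galk$ such that $\Lambda(\sigma\tau,\alpha)$ is Zariski dense in $k^{d+1}$.
\end{lemma}
\begin{proof}
Choose $\tau_1 = 1,\tau_2,\ldots,\tau_m \in \Galk$ such that the $\tau_i\alpha$ are the distinct conjugates of $\alpha$ over $k_0$.
Since $k_0$ is infinite, the set $\Lambda := \Omega \cap ((\alpha + k_0) \times k_0^d)$ is Zariski dense.
Let $\lambda \in \Lambda$.
Then $t_\lambda - \alpha \in K_0$, so the conjugates of $t_\lambda$ over $K_0$ are the elements $\tau_i t_\lambda = t_\lambda + (\tau_i\alpha - \alpha)$.
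For $i > 1$ these are $v_\lambda$-units.
Hence the norm $N := \prod_i \tau_i t_\lambda \in K_0^\times$ has $v_\lambda(N) = 1$.
In $\Z/\ell$ we obtain
\[ 1 = v_\lambda([N]) = v_\lambda(\sigma[N]) = \sum_{i=1}^m v_\lambda(\sigma\tau_i[t_\lambda]). \]
Some term of this sum is non-zero.
So the finitely many sets $\Lambda(\sigma\tau_i,\alpha)$ cover $\Lambda$, and one of them is dense.
\end{proof}

\subsection{The Induction}

\begin{lemma}\label{lem:induction}
Suppose that $\sigma$ is admissible and fixes $K_0$, and that $\Lambda(\sigma,\alpha)$ is Zariski dense in $k^{d+1}$.
Then $\sigma$ fixes $K_0(\alpha)$.
\end{lemma}
\begin{proof}
Put $P_n := K_0 + K_0\alpha + \cdots + K_0\alpha^n$.
We show by induction on $n$ that $\sigma[f] = [f]$ for all non-zero $f \in P_n$.
The case $n = 0$ holds by assumption.

Let $n \geq 1$ and $f \in P_n \smallsetminus P_{n-1}$, say $f \in b\alpha^n + P_{n-1}$ with $b \in K_0^\times$.
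Write $\sigma[f] = [uf]$ with $u \in K^\times$, and suppose that $[u] \neq 0$.
By Lemma \ref{lem:bertini} and density, there is a $\lambda \in \Lambda(\sigma,\alpha)$ such that $b$, $f$ and $u$ are units for $v := v_\lambda$, and $\bar u \notin (Kv)^{\times\ell}$.
Put
\[ g := f - b\alpha^{n-1}t_\lambda. \]
Since $v(t_\lambda) = 1$, the element $g$ is a $v$-unit with $\bar g = \bar f$.
Since $t_\lambda - \alpha \in K_0$, it lies in $P_{n-1}$, so $\sigma[g] = [g]$ by induction.
Now take $y := f/g$, for which $1-y = -\alpha^{n-1}\,b\,t_\lambda/g \neq 0$.
Constants have trivial class, so
\[ \sigma[y] = [uy], \qquad \sigma[1-y] = [b/g] + \sigma[t_\lambda]. \]
Here $uy$ is a $v$-unit with residue $\bar u$, and $v(\sigma[1-y]) = v(\sigma[t_\lambda]) \neq 0$.
By \eqref{eq:adm}, $\bar u$ is an $\ell$-th power, a contradiction.
\end{proof}

\subsection{Concluding the Proofs of Theorems \ref{thm:C} and \ref{thm:D}}

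\begin{theorem}\label{thm:core}
Let $\sigma$ be an admissible automorphism of $\km_1(K)$ which stabilizes $A_t$ for all $t \in K_0 \smallsetminus k_0$.
Then $\sigma$ comes from a unique element of $\Gamma$.
\end{theorem}
\begin{proof}
Uniqueness is Lemma \ref{lem:faithful}.
By Lemma \ref{lem:scalar}, we may assume that $\sigma$ fixes $K_0$.
For $\alpha \in k^\times$, put
\[ C_\alpha := \{\tau \in \Galk \ : \ \sigma\tau \text{ fixes } K_0(\alpha)\}. \]
Every $\sigma\tau$ is admissible and fixes $K_0$, so $C_\alpha$ is non-empty by Lemmas \ref{lem:norm} and \ref{lem:induction}.
It is closed, because membership depends only on $\tau\alpha$.
By the primitive element theorem, a finite intersection of such sets contains another one.
Since $\Galk$ is compact, some $\tau$ lies in all of them.
As $K$ is the union of the fields $K_0(\alpha)$, we get $\sigma = \tau^{-1}$ on $\km_1(K)$.
\end{proof}

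By Lemma \ref{lem:milnor-adm}, this applies to every element of $\Autm_\abf(\km_1(K))$, which proves Theorem \ref{thm:D}.
If $\phi \in \Autc_\abf(\Gc_K^a)$, then it applies to $\phi^\vee$, by Lemma \ref{lem:galois-adm} and \S\ref{subsec:kummer}.
So $\phi$ also comes from a unique element of $\Gamma$, which proves Theorem \ref{thm:C}. \qed

\section{Concluding the Proof of the mod-$\ell$ I/OM}\label{sec:final}

Let $\Uc$ be a birational system with function field $K_0$.
For $U \in \Uc$, the map $\Gc_K \to \bar\pi_1(U)$ is surjective by normality.
Every finite separable extension of $K$ comes from a finite \'etale cover of $U \otimes k$ for some $U \in \Uc$, because a proper closed subset over $k$ has only finitely many $\Galk$-conjugates.
Hence $\Gc_K = \varprojlim_U \bar\pi_1(U)$.
The formation of $\Gc^a$, $\Gc^c$ and $\cw\Gc^a$ commutes with this limit, and so does that of the kernel $\Rc$.
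We obtain an injective homomorphism
\begin{equation}\label{eq:limit}
  \Autc(\pi^a|_\Uc) \hookrightarrow \Autc(\Gc_K^a), \qquad \phi \mapsto \phi_K := \varprojlim_U \phi_U,
\end{equation}
which is compatible with the maps from $\Gamma$.
In particular, $\Gamma$ acts faithfully on $\pi^a|_\Uc$, by \S\ref{subsec:kummer}.
All of this holds in every dimension $\geq 1$.

\subsection{Proof of Theorem \ref{thm:A}}

Let $\phi \in \Autc(\pi^a|_{\Uc_\abf})$.
Each $t \in K_0 \smallsetminus k_0$ defines a dominant morphism $U \to \U_\abf$ for some $U \in \Uc$, so that
\[ \pi_t \circ \phi_K = \phi_{\U_\abf} \circ \pi_t. \]
Hence $\phi_K \in \Autc_\abf(\Gc_K^a)$.
Fix one such $t$, and choose $c \in k_0$ with $c,c+a_1,\ldots,c+a_r \notin S_t$.
The $r+1$ generators of $A_{t-c}$ are then linearly independent, so $\pi_{t-c}$ is surjective by \S\ref{subsec:kummer}.
Therefore $\phi_K$ determines $\phi_{\U_\abf}$, and by \eqref{eq:limit} it determines all of $\phi$.
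In the sequence
\[ \Gamma \longrightarrow \Autc(\pi^a|_{\Uc_\abf}) \longrightarrow \Autc_\abf(\Gc_K^a), \]
the second map is thus injective, and the composition is bijective by the proof of Theorem \ref{thm:C}.
So the first map is bijective. \qed

\subsection{Proof of Theorem \ref{thm:B}}

An inclusion of function fields may have a non-zero finite kernel on $\km_1$.
The first lemma shows that this does no harm.

\begin{lemma}\label{lem:finite}
Assume that $\trdeg(K|k) \geq 2$.
If $\sigma$ is admissible and $\sigma - 1$ has finite image, then $\sigma = 1$.
\end{lemma}
\begin{proof}
Let $E \subset K^\times$ be a finite set of representatives for the image of $\sigma-1$.
By Lemma \ref{lem:bertini}, for general $\lambda$, each $u \in E$ is a $v_\lambda$-unit whose residue is an $\ell$-th power only if $[u] = 0$.
Take such a $\lambda$, and let $y \in K$ satisfy $v_\lambda(1-y) = 1$.
Write $\sigma[y] = [uy]$ and $\sigma[1-y] = [u'(1-y)]$ with $u,u' \in E$.
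Then \eqref{eq:adm} shows that $\overline{uy} = \bar u$ is an $\ell$-th power.
Hence $\sigma[y] = [y]$.

Choose two such parameters $\lambda,\mu$ with $v_\mu(t_\lambda) = 0$, so that $v_\lambda \neq v_\mu$.
Given $f \in K^\times$, weak approximation provides a $g \in K^\times$ with $v_\lambda(1-g) = 1$ and $v_\mu(1-fg) = 1$.
Then $\sigma$ fixes $[g]$ and $[fg]$, hence also $[f]$.
\end{proof}

\begin{lemma}\label{lem:dominate}
Suppose that $\Uc_1$ dominates $\Uc_2$ in $\Vc$.
If $\phi \in \Autc(\pi^a|_\Vc)$ agrees with $\gamma \in \Gamma$ on $\Uc_1$, then it agrees with $\gamma$ on $\Uc_2$.
\end{lemma}
\begin{proof}
After replacing $\phi$ by $\gamma^{-1}\phi$, we may assume that $\gamma = 1$.
Let $L$ and $K$ be the function fields over $k$ of $\Uc_1$ and $\Uc_2$, respectively.

Suppose that $\dim \Uc_2 = 1$.
Given $V \in \Uc_2$, choose $U \to V$ in $\Vc$, with $U \in \Uc_1$, whose generic fiber is geometrically integral.
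It embeds $K$ as a relatively algebraically closed subfield of $L$.
By Lemma \ref{lem:kernel}(1) and duality, $\Gc_L^a \to \Gc_K^a$ is surjective, hence so is $\pi^a(U) \to \pi^a(V)$.
Thus $\phi_U = 1$ implies $\phi_V = 1$.

Suppose that $\dim \Uc_2 > 1$.
The dominant rational map gives an inclusion $K \subset L$, and the induced map $p : \Gc_L^a \to \Gc_K^a$ satisfies $\phi_K \circ p = p \circ \phi_L = p$.
Dually, the image of $\phi_K^\vee - 1$ lies in the kernel of $\km_1(K) \to \km_1(L)$, which is finite by Lemma \ref{lem:kernel}(1).
Lemmas \ref{lem:galois-adm} and \ref{lem:finite} give $\phi_K = 1$, and \eqref{eq:limit} finishes the proof.
\end{proof}

Now let $\Vc$ be $2$-connected.
It contains a birational system, so $\Gamma \to \Autc(\pi^a|_\Vc)$ is injective.

For surjectivity, let $\phi \in \Autc(\pi^a|_\Vc)$.
Say that a birational system in $\Vc$ has \emph{type} $\gamma \in \Gamma$ if $\phi$ agrees with $\gamma$ on it.
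By faithfulness, a system has at most one type.
Suppose that a system $\Uc$ of dimension $\geq 2$ attaches $\Uc_1$ to $\Uc_2$.
Then $\Uc$ has a type by Theorem \ref{thm:A}, and both $\Uc_1$ and $\Uc_2$ have that type by Lemma \ref{lem:dominate}.
Following a chain, we see that any two distinct birational systems in $\Vc$ have a common type.
There are at least two systems, since deleting one member from a birational system leaves another.
So all of them have the same type $\gamma$.

Every positive-dimensional object of $\Vc$ belongs to one of these systems, and $\pi^a(\Spec k_0)$ is trivial.
Therefore $\phi = \gamma$.
This proves Theorem \ref{thm:B}, and with it the Main Theorem. \qed

\begin{thebibliography}{OAI26}

\bibitem[EH95]{EH95}
D.~M. Evans and E.~Hrushovski, \emph{The automorphism group of the combinatorial geometry of an algebraically closed field}, J. London Math. Soc. (2) \textbf{52} (1995), 209--225.

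\bibitem[GS06]{GS06}
P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge Studies in Advanced Mathematics 101, Cambridge University Press, 2006.

\bibitem[Gis08]{Gis08}
J.~Gismatullin, \emph{Combinatorial geometries of field extensions}, Bull. London Math. Soc. \textbf{40} (2008), 789--800.

\bibitem[Jou83]{Jou83}
J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[Mil70]{Mil70}
J.~Milnor, \emph{Algebraic K-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Reconstruction of function fields from mod-$\ell$ Milnor K-theory}, preprint, 5 October 2026, \url{https://github.com/openai/math}.

\bibitem[Pop19]{Pop19}
F.~Pop, \emph{Finite tripod variants of I/OM: On Ihara's question/Oda-Matsumoto conjecture}, Invent. Math. \textbf{216} (2019), 745--797.

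\bibitem[PT]{PT}
F.~Pop and A.~Topaz, \emph{Line and hyperplane GT-variants}, arXiv:2104.10504.

\bibitem[Top18]{Top18}
A.~Topaz, \emph{The Galois action on geometric lattices and the mod-$\ell$ I/OM}, Invent. Math. \textbf{213} (2018), 371--459; arXiv:1510.08836.

\end{thebibliography}

\end{document}
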